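\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\hn}[1]{\widehat{#1}^{(n)}}

\title{A short proof of the heavy traffic limit\\
for EDF queues with reneging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the heavy traffic limit theorem
of Kruk, Lehoczky, Ramanan and Shreve for a single-server
Earliest-Deadline-First (EDF) queue whose customers leave when their
deadlines expire. Under the original assumptions, the scaled workload
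converges to a doubly reflected Brownian motion, the reneged work
converges to its local time at the upper barrier, and the frontier and
lead-time profiles converge to explicit functions of it. The proof rests
on a busy-period argument showing that a customer well to the left of
the frontier must have arrived very recently. This gives both state
space collapse and an approximate Skorokhod problem for the workload.
No comparison with another queueing system is needed.
\end{abstract}

\noindent\textit{AMS subject classifications.}
Primary 60K25; secondary 60G57, 60J65, 68M20.

\noindent\textit{Key words.}
Deadlines, heavy traffic, reneging, state space collapse, Skorokhod problem.

\section{Introduction}

\subsection{Background and the reneging EDF model}
In a real-time queue each customer has a deadline, and the time remaining
until that deadline is the customer's \emph{lead time}. An EDF server
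always works on a customer of smallest lead time. Doytchinov, Lehoczky
and Shreve (DLS) \cite{DLS} found the heavy traffic limit of this queue
when late customers stay until they are served. Kruk, Lehoczky, Ramanan
and Shreve (KLRS) \cite{KLRS} treated the case in which they renege. They
proved that the scaled workload converges to a Brownian motion reflected
at zero and at the mean initial lead time. They also identified the limits
of the reneged work and of the measure-valued workload and queue length.

The difficulty is that, with reneging, the evolution of the total workload
depends on all the lead times in the queue. KLRS deal with this indirectly.
They map the queue without reneging to a measure-valued reference system
and work out its dynamics case by case. They compare it with the reneging
system by means of a further hybrid system and an optimality theorem for
EDF, and then import the limit theorem of DLS. The reneged work requires a
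separate argument. This program occupies Sections 4--6 and the Appendix
of \cite{KLRS}.

Here the same results are derived from the reneging system alone. We use
no result of \cite{KLRS} or \cite{DLS}. Apart from general facts about
weak convergence, we rely only on the classical invariance principles and
the definition of two-sided reflection recalled in Section~\ref{S.ht}.

\subsection{The argument in brief}
The \emph{frontier} $F$ is essentially the largest current lead time of
any customer who has ever been in service. Customers to its right are
untouched, so by a law of large numbers their work is close to $H(F)$,
for an explicit decreasing function $H$. Customers at least $\delta$ to
its left form a priority class whose load is less than one. Their busy
periods therefore last less than $\delta$, so all those present arrived
within the last $\delta$ units of time.

We use this last fact twice. First, such customers carry little work, so
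the workload satisfies $W\approx H(F)\le H(0)$. Second, a reneging customer
has been present for longer than $\delta$ and has lead time zero.
Reneging can thus occur only when $F\le\delta$, and then $W\approx H(0)$.
So the workload stays approximately in $[0,H(0)]$, is pushed up only at
$0$, and is pushed down only near $H(0)$. These properties identify the
limits of the workload and the reneged work together.

\subsection{Related work and outline of paper}
The frontier is due to DLS, as is the observation that the work to its
left is negligible because it belongs to an underloaded priority class
\cite[Proposition 3.6]{DLS}. The underlying principle goes back to Whitt
\cite{Whitt71}. KLRS state the analogue with reneging as their
Proposition 6.2. Once the workload limit is known, they split the workload
at the frontier to find the lead-time profiles. Our Lemma~\ref{L.recent}
recasts this principle as a bound on the age of every individual customer,
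and in that form it also controls reneging. Our estimate of the input
(Lemmas~\ref{L.input}(iii) and~\ref{L.regular}) is a version of
\cite[Proposition 3.4]{DLS}.

The work closest in method is that of Atar, Biswas and Kaspi \cite{ABK} on
fluid limits of a nonpreemptive EDF queue. The idea of reading a Skorokhod
problem directly from the prelimit processes, with the content of a
serverless system as the barrier, appears there. Their time horizon is a
bounded multiple of a typical lead time. Ours is of order $\sqrt n$ lead
times, so small errors cannot be allowed to accumulate.
Proposition~\ref{P.renege} prevents this by showing that, with high
probability, no work at all reneges away from the barrier. The
measure-valued Skorokhod map of \cite{ABKR} and its network version
\cite{AS} have also been used to obtain fluid limits with reneging. We know
of no earlier proof of the diffusion limit other than that of KLRS.
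Lemma~\ref{L.SP} is a stability estimate of a standard kind (compare
\cite[Section 14.8]{Whitt} and \cite{Williams}), and we include its proof.

The model is described in Section~\ref{S.model} and the results are stated
in Section~\ref{S.main}. Section~\ref{S.path} contains the pathwise
estimates, and Section~\ref{S.limit} passes to the limit. The Appendix
gives a short proof of the optimality theorem of KLRS, which is not needed
in the rest of the paper.

\section{The model, assumptions and notation}\label{S.model}

\subsection{Notation}
The length of an interval $J$ is $|J|$, and
$\|f\|_T=\sup_{0\le t\le T}|f(t)|$. The space of finite nonnegative
measures on $\R$ carries the weak topology. Processes are right-continuous
with left limits (RCLL), and $\Rightarrow$ denotes convergence in
distribution in the Skorokhod $J_1$ topology on $[0,\infty)$.

\subsection{The model with reneging}
The model and assumptions are those of \cite{KLRS}. The $n$th system starts
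empty. It is driven by three mutually independent i.i.d.\ sequences of
strictly positive random variables:
\begin{itemize}
\item interarrival times $u^{(n)}_j$, with mean $1/\lambda^{(n)}$ and
standard deviation $\alpha^{(n)}$;
\item service times $v^{(n)}_j$, with mean $1/\mu^{(n)}$ and standard
deviation $\beta^{(n)}$;
\item initial lead times $L^{(n)}_j$, with
$\PP\{L^{(n)}_j\le\sqrt n\,y\}=G(y)$.
\end{itemize}
The distribution function $G$ may have atoms. We set
$y_*=\inf\{y:G(y)>0\}$ and $y^*=\min\{y:G(y)=1\}$, and require
$0<y_*\le y^*<\infty$.

Customer $j$ arrives at time $S^{(n)}_j=u^{(n)}_1+\dots+u^{(n)}_j$ and has
deadline $S^{(n)}_j+L^{(n)}_j$. A customer departs on completing service or
at its deadline, whichever comes first. If it departs with work unfinished,
it \emph{reneges} and that work is lost. A customer is \emph{present} from
its arrival up to, but not including, its departure. Whenever customers are
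present, one with the earliest deadline is in service at unit rate. Service
is preempt-resume, and the rule for breaking ties is immaterial.

Let $W^{(n)}(t)$ be the remaining work, and $Q^{(n)}(t)$ the number, of the
customers present at time $t$. Let $A^{(n)}(t)$, $I^{(n)}(t)$ and
$R^{(n)}(t)$ be the number of arrivals, the idle time and the reneged work
in $[0,t]$. Conservation of work reads
\begin{equation}\label{balance}
W^{(n)}=N^{(n)}+I^{(n)}-R^{(n)},\qquad\text{where}\quad
N^{(n)}(t)=\sum_{j\le A^{(n)}(t)}v^{(n)}_j-t .
\end{equation}

\subsection{Heavy traffic assumptions}\label{S.ht}
With $\rho^{(n)}=\lambda^{(n)}/\mu^{(n)}$, we assume that
\[
\lambda^{(n)}\to\lambda,\quad \mu^{(n)}\to\lambda,\quad
\alpha^{(n)}\to\alpha,\quad \beta^{(n)}\to\beta,\quad
\sqrt n\,(1-\rho^{(n)})\to\gamma\in\R,
\]
where $\lambda>0$ and $\alpha^2+\beta^2>0$. We also assume that
$\xi^{(n)}_j=u^{(n)}_j$ and $\xi^{(n)}_j=v^{(n)}_j$ both satisfy the
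Lindeberg condition
\begin{equation}\label{lind}
\E\Bigl[\bigl(\xi^{(n)}_1-\E\xi^{(n)}_1\bigr)^2
\ind_{\{|\xi^{(n)}_1-\E\xi^{(n)}_1|>c\sqrt n\}}\Bigr]\to0
\qquad\text{for all }c>0 .
\end{equation}
For $Z=W,Q,N,I,R$ put $\hn Z(t)=Z^{(n)}(nt)/\sqrt n$. Also put
$\hn A(t)=(A^{(n)}(nt)-\lambda^{(n)}nt)/\sqrt n$. We use three classical
facts.

\begin{enumerate}
\item[(F1)] If the $\xi^{(n)}_j$ are i.i.d.\ for each $n$, have convergent
variances and satisfy \eqref{lind}, then
$n^{-1/2}\sum_{j\le nt}(\xi^{(n)}_j-\E\xi^{(n)}_j)$ converges in
distribution to a Brownian motion, possibly of zero variance
\cite[Theorem 3.1]{Prokhorov}.

\item[(F2)] The process $\hn A$ converges in distribution to a Brownian
motion, possibly of zero variance. Moreover $\hn N\Rightarrow N^*$, a
Brownian motion started at $0$ with drift $-\gamma$ and variance
$\lambda(\alpha^2+\beta^2)$ per unit time. See \cite{IW} and
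\cite[Sections 7.3 and 7.4]{Whitt}.

\item[(F3)] Let $b>0$ and let $\psi$ be continuous with $\psi(0)=0$. There
is a unique pair of continuous nondecreasing functions $\kappa_\pm$ with
$\kappa_\pm(0)=0$ such that $\phi=\psi+\kappa_--\kappa_+$ takes values in
$[0,b]$ and
\[
\int\ind_{\{\phi>0\}}\,d\kappa_-=\int\ind_{\{\phi<b\}}\,d\kappa_+=0
\]
\cite[Section 2.4]{Harrison}. We call $(\phi,\kappa_-,\kappa_+)$ the
\emph{reflection of $\psi$ in $[0,b]$}.
\end{enumerate}

\subsection{Measure-valued processes and frontiers}
For a Borel set $B$, let $\sW^{(n)}(t)(B)$ be the remaining work, and
$\sQ^{(n)}(t)(B)$ the number, of the customers present at time $t$ whose
lead times lie in $B$. The frontier $F^{(n)}$ is defined by
\begin{equation}\label{frontier}
t+F^{(n)}(t)=\sqrt n\,y^*\vee\max\bigl\{S^{(n)}_j+L^{(n)}_j:
j\text{ is in service at some time in }[0,t]\bigr\},
\end{equation}
with $\max\varnothing=-\infty$. The scaled versions are
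\[
\hn F(t)=\frac{F^{(n)}(nt)}{\sqrt n},\quad
\hn\sW(t)(B)=\frac{\sW^{(n)}(nt)(\sqrt nB)}{\sqrt n},\quad
\hn\sQ(t)(B)=\frac{\sQ^{(n)}(nt)(\sqrt nB)}{\sqrt n}.
\]

\section{Main results}\label{S.main}
Define
\[
H(y)=\int_y^\infty(1-G(x))\,dx,\qquad b=H(0).
\]
The function $H$ is Lipschitz with constant $1$, strictly decreasing on
$(-\infty,y^*]$ and zero on $[y^*,\infty)$. It has a continuous inverse
$H^{-1}:[0,b]\to[0,y^*]$. The number $b$ is the mean of $G$, so $b\ge y_*$.

Let $(W^*,I^*,R^*)$ be the reflection of $N^*$ in $[0,b]$. Thus $W^*$ is a
doubly reflected Brownian motion, and $R^*$ is its local time at $H(0)$,
normalized as in \cite{KLRS}. Put
\[
F^*(t)=H^{-1}(W^*(t)),\qquad
\sW^*(t)(B)=\int_{B\cap[F^*(t),\infty)}(1-G(y))\,dy .
\]

\begin{theorem}\label{T.work}
As $n\to\infty$, $(\hn W,\hn R)\Rightarrow(W^*,R^*)$.
\end{theorem}

\begin{theorem}\label{T.measure}
Jointly with the convergence in Theorem~\ref{T.work},
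\[
\bigl(\hn F,\hn\sW,\hn\sQ,\hn Q\bigr)\Rightarrow
\bigl(F^*,\sW^*,\lambda\sW^*,\lambda W^*\bigr).
\]
\end{theorem}

Theorem~\ref{T.work} comprises Theorems 3.4 and 3.8 of \cite{KLRS}.
Theorem~\ref{T.measure} comprises Proposition 3.5, Theorem 3.6 and
Corollary 3.7 of that paper. Both are proved in Section~\ref{S.proofs}.

\section{The reneging system}\label{S.path}
In this section $n$ is fixed and all arguments are pathwise. We measure
both time and work in units of $\sqrt n$, so that the server still works
at unit rate. In these units customer $j$ has arrival time, initial lead
time and deadline
\[
a_j=S^{(n)}_j/\sqrt n,\qquad \ell_j=L^{(n)}_j/\sqrt n\in[y_*,y^*],
\qquad d_j=a_j+\ell_j .
\]
The workload is $W(t)=\hn W(t/\sqrt n)$, and $F$, $\sW$, $\sQ$ are defined
in the same way. By \eqref{frontier}, $t+F(t)$ is the maximum of $y^*$ and
the deadlines $d_j$ of the customers who have been in service by time $t$.
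In particular, $y^*-t\le F(t)\le y^*$. We fix $T>0$. All times and time
intervals in this section lie in $[0,\sqrt n\,T]$.

\subsection{Regular input}
To treat work and queue length together, we give customer $j$ a
\emph{mass} $m_j$ in either of two ways, each with its own state $\sZ$:
\begin{equation}\label{masses}
m_j=\frac{v^{(n)}_j}{\sqrt n},\quad \sZ=\sW;
\qquad\text{or}\qquad
m_j=\frac{1}{\mu^{(n)}\sqrt n},\quad \sZ=\frac{\sQ}{\mu^{(n)}} .
\end{equation}
In both cases a customer who is present contributes at most $m_j$ to
$\sZ$, and exactly $m_j$ if it has received no service.

Fix an integer $K>2y^*/y_*$ and set $\delta=y^*/K$, so that
$2\delta<y_*\le b$. For $1\le k\le K$, say that customer $j$ is of
\emph{class $k$} if $(k-1)\delta<\ell_j\le k\delta$. Let $p_k$ be the
probability of class $k$. Then $\sum_kp_k=1$, and $p_K>0$ by the definition
of $y^*$. We call the input \emph{regular} if
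\begin{equation}\label{regular}
\Biggl|\,\sum_{j\text{ of class }k,\ a_j\in J}m_j-p_k|J|\,\Biggr|
<\frac{p_K\,\delta}{K}
\end{equation}
for both choices of mass, every class $k$, and every interval $J$ with
$|J|\le y^*$. Lemma~\ref{L.regular} will show that this has probability
tending to one. \emph{For the rest of this section the input is assumed
to be regular.}

For $y\ge0$, let
\[
M(t,y)=\sum_jm_j\,\ind_{\{a_j\le t,\ d_j>t+y\}}
\]
be the mass that has arrived by time $t$ and has lead time greater than
$y$ at that time, whether or not it is still present.

\begin{lemma}\label{L.input}
For either choice of mass:
\begin{enumerate}
\item[(i)] the mass arriving in an interval of length at most $\delta$ is
at most $2\delta$;
\item[(ii)] the mass arriving in an interval of length $\delta$ with
initial lead time at most $y^*-\delta$ is strictly less than $\delta$;
\item[(iii)] $|M(t,y)-H(y)+H(t+y)|\le2\delta$ for all $t$ and all $y\ge0$.
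\end{enumerate}
\end{lemma}

\begin{proof}
Summing \eqref{regular} over all classes gives (i). Summing it over $k<K$
shows that the mass in (ii) is less than $(1-p_K)\delta+p_K\delta=\delta$.

For (iii), let $J(z)=[0,t]\cap(t+y-z,\infty)$ for $0\le z\le y^*$. Customer
$j$ is counted in $M(t,y)$ exactly when $a_j\in J(\ell_j)$. The intervals
$J(z)$ increase with $z$ and have length $(z-y)^+\wedge t\le y^*$. Rounding
each $\ell_j$ down and up to the endpoints of its class and applying
\eqref{regular}, we get
\[
\sum_kp_k\,|J((k-1)\delta)|-\delta\ \le\ M(t,y)\ \le\
\sum_kp_k\,|J(k\delta)|+\delta .
\]
Since $z\mapsto|J(z)|$ is Lipschitz with constant $1$, both sums are within
$\delta$ of
\[
\int|J(z)|\,dG(z)=\int_y^{t+y}(1-G(x))\,dx=H(y)-H(t+y).\qedhere
\]
\end{proof}

\subsection{Customers to the left of the frontier}
The next lemma is the only step that uses the EDF priority rule.

\begin{lemma}\label{L.recent}
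If customer $j$ is present at time $t$ with lead time at most
$F(t)-\delta$, then $a_j>t-\delta$.
\end{lemma}

\begin{proof}
Call a customer \emph{urgent} if its deadline is at most
$x=t+F(t)-\delta$. There is a time $t_0\le t$ at which no urgent customer
is present and for which $x\le t_0+y^*-\delta$. Indeed, if $t+F(t)=y^*$,
take $t_0=0$. Otherwise $t+F(t)=d_i$ for a customer $i$ who is in service
at some time $t_0\le t$. Then $d_i\le t_0+y^*$, and by the EDF rule nobody
with a deadline earlier than $d_i$ is present at $t_0$.

Let $s$ be the supremum of the times in $[t_0,t]$ at which no urgent
customer is present. An urgent customer present at some time in $[s,t]$
cannot have arrived before $s$. If it had, it would be present from its
arrival through time $s$, contrary to the choice of $s$. Its initial lead
time is therefore at most $x-s\le y^*-\delta$.

Throughout $(s,t]$ the server works on urgent customers. If $s+\delta\le t$,
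then the $\delta$ units of work done in $(s,s+\delta]$ all arrived in
$[s,s+\delta]$ with initial lead time at most $y^*-\delta$. This
contradicts Lemma~\ref{L.input}(ii). Hence $a_j\ge s>t-\delta$.
\end{proof}

\subsection{The lead-time profile and the reneged work}
The first consequence of Lemma~\ref{L.recent} is that the frontier
determines the state, up to a small error.

\begin{proposition}\label{P.profile}
For all $t$ we have $F(t)>0$ and, for both choices in \eqref{masses},
\begin{equation}\label{profile}
\bigl|\sZ(t)(y,\infty)-H(y\vee F(t))\bigr|\le5\delta,\qquad y\ge0 .
\end{equation}
In particular, $|W(t)-H(F(t))|\le5\delta$ and $W(t)\le b+5\delta$.
\end{proposition}

\begin{proof}
Let $y\ge0$ and $z=y\vee F(t)$. The customers counted in $M(t,z)$ have
never been in service and have not reached their deadlines. Also
$H(t+z)=0$, because $t+z\ge y^*$. By Lemma~\ref{L.input}(iii),
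\[
\sZ(t)(y,\infty)\ge M(t,z)\ge H(z)-2\delta .
\]
If $F(t)\le0$, the case $y=0$ gives $W(t)\ge b-2\delta>0$. Then some
customer is in service at time $t$. Its lead time is positive and at most
$F(t)$, a contradiction. So $F(t)>0$.

For the upper bound let $z'=y\vee(F(t)-\delta)\ge z-\delta$. By
Lemma~\ref{L.recent}, every customer present with lead time in $(y,z']$
arrived after $t-\delta$. Parts (i) and (iii) of Lemma~\ref{L.input} give
\[
\sZ(t)(y,\infty)\le2\delta+M(t,z')\le H(z')+4\delta\le H(z)+5\delta .
\]
This proves \eqref{profile}. The last assertion is the case $y=0$,
$\sZ=\sW$.
\end{proof}

The second consequence is that work is lost only near the upper barrier.

\begin{proposition}\label{P.renege}
If a customer reneges at time $t$, then $W(t)\ge b-3\delta$.
\end{proposition}

\begin{proof}
Let $j$ be the customer. Then $d_j=t$, and $j$ is present throughout the
interval $[a_j+\delta,t)$, which is nonempty because $\ell_j>\delta$. At
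each time $s$ in this interval, Lemma~\ref{L.recent} forces the lead time
$t-s$ of $j$ to exceed $F(s)-\delta$. That is,
\[
s+F(s)<t+\delta,\qquad a_j+\delta\le s<t .
\]
By the definition of the frontier, $y^*<t+\delta$, and no customer with
deadline greater than $t+\delta$ has been in service before time $t$. All
the work counted in $M(t,\delta)$ is therefore present at time $t$. By
Lemma~\ref{L.input}(iii),
\[
W(t)\ge M(t,\delta)\ge H(\delta)-2\delta\ge b-3\delta.\qedhere
\]
\end{proof}

\section{Heavy traffic analysis}\label{S.limit}

\subsection{Two preliminary results}
Neither of the following lemmas involves the service discipline. The first
holds because an interval of length $y^*$ in the units of
Section~\ref{S.path} has length $y^*/\sqrt n$ on the diffusion time scale.

\begin{lemma}\label{L.regular}
For fixed $T$ and $K$, the probability that the input to the $n$th system
is regular tends to one as $n\to\infty$.
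\end{lemma}

\begin{proof}
It suffices to treat one class $k$ and one choice of mass. Let
$\xi^{(n)}_j=\sqrt n\,m_j\ind_{\{j\text{ is of class }k\}}$. For each $n$
these variables are i.i.d.\ with mean $p_k/\mu^{(n)}$, and their variances
converge. They inherit \eqref{lind} from the service times, because
\[
\bigl|\xi^{(n)}_j-p_k/\mu^{(n)}\bigr|\le
\bigl|v^{(n)}_j-1/\mu^{(n)}\bigr|+1/\mu^{(n)} .
\]
Thus (F1) applies to
$Y^{(n)}(t)=n^{-1/2}\sum_{j\le nt}(\xi^{(n)}_j-p_k/\mu^{(n)})$. Now write
\begin{align*}
X^{(n)}(t)&=\frac1{\sqrt n}\Biggl(\sum_{j\le A^{(n)}(nt)}\xi^{(n)}_j
-p_knt\Biggr)\\
&=Y^{(n)}\biggl(\frac{A^{(n)}(nt)}n\biggr)+\frac{p_k}{\mu^{(n)}}\hn A(t)
-p_k\sqrt n\,(1-\rho^{(n)})\,t .
\end{align*}
By (F2), $A^{(n)}(nt)/n\to\lambda t$ in probability, uniformly on compact
intervals. So each of the three terms on the last line converges in
distribution to a continuous process, the first by a random time change.
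Consequently,
\begin{equation}\label{modulus}
\sup\bigl\{|X^{(n)}(t)-X^{(n)}(s)|:\ s,t\in[0,T],\
|t-s|\le2y^*/\sqrt n\bigr\}\to0
\end{equation}
in probability. For $J=(s,t]$, the left side of \eqref{regular} equals
$|X^{(n)}(t/\sqrt n)-X^{(n)}(s/\sqrt n)|$. Other types of interval are
handled by taking left limits. In every case the left side of
\eqref{regular} is at most the supremum in \eqref{modulus}, while the right
side is a positive constant.
\end{proof}

The second lemma says that an approximate reflection is close to the
exact one.

\begin{lemma}\label{L.SP}
Let $(\phi,\kappa_-,\kappa_+)$ be the reflection of $\psi$ in $[0,b]$, as
in {\rm(F3)}. Divide $[0,T]$ into $q$ closed intervals, on each of which
$\phi$ oscillates by at most $b/3$. Let $0<\eta<b/12$. Suppose that
$W=N+I-R$ on $[0,T]$, where all four functions are RCLL, $I$ and $R$ are
nondecreasing with $I(0)=R(0)=0$, and
\[
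\|N-\psi\|_T\le\eta,\qquad 0\le W\le b+\eta,\qquad
\int\ind_{\{W>0\}}\,dI=\int\ind_{\{W<b-\eta\}}\,dR=0 .
\]
Then $\|W-\phi\|_T\le3\eta$ and $\|R-\kappa_+\|_T\le4q\eta$.
\end{lemma}

\begin{proof}
Let $D=(R-\kappa_+)-(I-\kappa_-)$, so that $D(0)=0$ and
$W-\phi=N-\psi-D$. At times when $D>2\eta$ we have $W<\phi-\eta$, and hence
$W<b-\eta$ and $\phi>0$. Neither $dR$ nor $d\kappa_-$ charges this set of
times, so the measure $dD$ is nonpositive on it.

Suppose that $D(t)>2\eta$, and let $s=\sup\{r\le t:D(r)\le2\eta\}$. Then
$D>2\eta$ on $(s,t]$. If $D(s)\le2\eta$, integrating $dD$ over $(s,t]$
gives $D(t)\le D(s)\le2\eta$. If $D(s)>2\eta$, integrating over $[s,t]$
gives $D(t)\le D(s-)\le2\eta$. Both are contradictions, so $D\le2\eta$.

At times when $D<-2\eta$ we have $W>\phi+\eta$, and hence $W>0$ and
$\phi<b$. So $dD$ is nonnegative on that set, and the same argument gives
$D\ge-2\eta$. Thus $\|D\|_T\le2\eta$ and $\|W-\phi\|_T\le3\eta$.

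Now consider one of the $q$ intervals. If $\phi<2b/3$ throughout it, then
$W<b-\eta$ there, so $R$ and $\kappa_+$ are both constant. Otherwise
$\phi\ge b/3$ and $W>0$ throughout. Then $I$ and $\kappa_-$ are both
constant, and $R-\kappa_+$ has the same increments as $D$. In either case
$R-\kappa_+$ oscillates by at most $4\eta$ on the interval. Summing over
the intervals completes the proof.
\end{proof}

\subsection{Proofs of the main results}\label{S.proofs}
By (F2) and the Skorokhod representation theorem, we may realize $N^*$ and
all the $\hn N$ on one probability space so that $\|\hn N-N^*\|_T\to0$
almost surely for every $T$. We place the whole $n$th system on an
extension of this space by sampling its three driving sequences from their
conditional law given $\hn N$. We show that each limit in
Section~\ref{S.main} then holds in probability, uniformly on $[0,T]$, for
every $T$. This implies joint convergence in distribution.

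Fix $T$, and take $K$ so large that $\delta=y^*/K<y_*/60$. Let $\Omega_n$
be the event that the $n$th input is regular and
$\|\hn N-N^*\|_T\le5\delta$. By Lemma~\ref{L.regular}, $\PP(\Omega_n)\to1$.

\begin{proof}[Proof of Theorem~\ref{T.work}]
Let $q$ be the least number of equal subintervals of $[0,T]$ on each of
which $W^*$ oscillates by at most $b/3$. This random variable is finite and
depends on neither $n$ nor $K$.

By \eqref{balance}, $\hn W=\hn N+\hn I-\hn R$, and the server idles only
when $\hn W=0$. On $\Omega_n$, Proposition~\ref{P.profile} gives
$\hn W\le b+5\delta$ on $[0,T]$. Proposition~\ref{P.renege} shows that the
pure jump process $\hn R$ jumps there only at times when
$\hn W\ge b-3\delta$. Lemma~\ref{L.SP} therefore applies with $\psi=N^*$
and $\eta=5\delta$, and yields
\begin{equation}\label{final}
\|\hn W-W^*\|_T\le15\delta,\qquad
\|\hn R-R^*\|_T\le20q\delta\qquad\text{on }\Omega_n .
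\end{equation}
Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.measure}]
On $\Omega_n$, Proposition~\ref{P.profile} and \eqref{final} give
$0<\hn F\le y^*$ on $[0,T]$ and
\[
\|H(\hn F)-W^*\|_T\le20\delta .
\]
Since $H^{-1}$ is uniformly continuous on $[0,b]$, it follows that
$\|\hn F-F^*\|_T\to0$ in probability.

Next, $H(y\vee x)=H(y)\wedge H(x)$, and in particular
$\sW^*(t)(y,\infty)=H(y)\wedge W^*(t)$. Let $\hn\sZ$ denote either $\hn\sW$
or $\hn\sQ/\mu^{(n)}$. By \eqref{profile} and the last display,
\[
\sup_{t\le T}\,\sup_{y\ge0}\,
\bigl|\hn\sZ(t)(y,\infty)-\sW^*(t)(y,\infty)\bigr|\le25\delta
\qquad\text{on }\Omega_n .
\]
All these measures are carried by $(0,y^*]$. For such a measure $\nu$ and a
Lipschitz function $f$,
\[
\int f\,d\nu=f(0)\,\nu(0,\infty)+\int_0^{y^*}f'(y)\,\nu(y,\infty)\,dy .
\]
So on $\Omega_n$ the bounded Lipschitz distance between $\hn\sZ(t)$ and
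$\sW^*(t)$ is at most $25(1+y^*)\delta$ for all $t\le T$. This distance
metrizes the weak topology. Letting $n\to\infty$ and then $K\to\infty$, and
recalling that $\mu^{(n)}\to\lambda$, we obtain $\hn\sW\to\sW^*$ and
$\hn\sQ\to\lambda\sW^*$. Taking total masses gives $\hn Q\to\lambda W^*$.
\end{proof}

\appendix
\section*{Appendix: Optimality of EDF}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

A busy period like the one in Lemma~\ref{L.recent} also gives Theorem 5.1
of \cite{KLRS}, which is proved there by an interchange argument. We
compare the length of an interval with the work that must be done inside
it. This device is classical in deadline scheduling; see Horn \cite{Horn}.

\begin{theorem}
Consider customers with arrival times $a_j\ge0$, finitely many in each
bounded interval, service times $v_j>0$ and deadlines $d_j>a_j$. Let $R(t)$
and $R_\pi(t)$ be the work that reneges in $[0,t]$ under EDF and under any
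single-server policy $\pi$, respectively. Then $R(t)\le R_\pi(t)$ for all
$t\ge0$.
\end{theorem}

\begin{proof}
We use induction on the number of times in $[0,t]$ at which work reneges
under EDF. If there are none, the claim is trivial. Otherwise let $t_1$ be
the last one, and call a customer urgent if $d_j\le t_1$. Let $s$ be the
supremum of the times before $t_1$ at which no urgent customer is present
under EDF, regarding the system as empty at negative times. Since a
customer reneges at $t_1$, we have $0\le s<t_1$.

Let $C=\{j:a_j\ge s,\ d_j\le t_1\}$. As in Lemma~\ref{L.recent}, every
urgent customer present at some time in $[s,t_1)$ belongs to $C$. Hence EDF
serves members of $C$ throughout $(s,t_1)$, and only members of $C$ renege
in $(s,t_1]$. Under any policy, members of $C$ can be served only during
$[s,t_1]$, and their unfinished work reneges during $(s,t_1]$. Therefore
\[
R(t)-R(s)=\sum_{j\in C}v_j-(t_1-s)\le R_\pi(t)-R_\pi(s).
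\]
The induction hypothesis gives $R(s)\le R_\pi(s)$, and the claim follows.
\end{proof}

\end{document}
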